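\documentclass{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ct}{{}^{<\omega}2}
\newcommand{\FIN}{\mathrm{Fin}}
\newcommand{\re}{\upharpoonright}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\cccc}{\mathfrak{c}}

\begin{document}

\title{Countable dense homogeneous ultrafilters without back-and-forth}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Medini and Milovich showed that, under Martin's Axiom for countable posets, there is a non-principal ultrafilter $\UU\subseteq 2^\omega$ such that $\UU$ and $\UU^\omega$ are countable dense homogeneous. We will give a short proof of this result, and of its extension by Hern\'andez-Guti\'errez and Hru\v{s}\'ak to all non-meager $\mathrm{P}$-filters. The required homeomorphisms are given by a one-line formula: they record the mistakes made in guessing each digit of a point from the previous digits.
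\end{abstract}

\maketitle

Characteristic functions turn every family of subsets of $\omega$ into a subspace of the Cantor set $2^\omega$. A separable space $X$ is \emph{countable dense homogeneous} if any countable dense subset of $X$ can be mapped onto any other by a homeomorphism of $X$. Our subject is the following result (see Theorems 21 and 24 in \cite{mm}), which gave a consistent answer to Question 3.2 in \cite{hza}.

\begin{theorem}[Medini, Milovich]\label{main}
Under $\mathrm{MA(countable)}$, there is a non-principal ultrafilter $\UU\subseteq 2^\omega$ such that both $\UU$ and $\UU^\omega$ are countable dense homogeneous.
\end{theorem}

In \cite{mm}, the homeomorphisms are added generically during a recursion of length $\cccc$, using one poset for $\UU$ and another for $\UU^\omega$. The simplest earlier proof that we know is due to Hern\'andez-Guti\'errez and Hru\v{s}\'ak, who showed that every non-meager $\mathrm{P}$-filter has both properties (see Theorem 1.6 in \cite{hh}). They work with the dual ideal $\II$. A recursion along a tree of finite sets, together with a theorem of Laflamme, produces a suitable $x\in\II$. A back-and-forth construction then builds a homeomorphism that only changes coordinates in $x$, as a limit of finite permutations. Finally, a lemma of Shelah shows that $\II^\omega$ is again a non-meager $\mathrm{P}$-ideal.

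We will keep this outline, but replace each of its steps. The set $x$ will be the union of a subsequence of one convergent sequence (see Lemma \ref{key}). The homeomorphism will be written down explicitly (see Theorem \ref{cdh}). The power will be handled by taking a diagonal subsequence (see Lemma \ref{power}). The explicit homeomorphism is the main new point.

Sections 2 to 4 prove the theorem of \cite{hh}, using nothing beyond the Baire category theorem. Section 5 recalls the usual construction of a $\mathrm{P}$-point, which completes the proof of Theorem \ref{main}. Section 6 is not needed for that proof. It shows how the other distinctions between ultrafilters announced in the abstract of \cite{mm} follow from Theorem \ref{main}.

\section{Notation and terminology}

We write $n=\{0,\ldots,n-1\}$, so that $y\setminus n$ consists of the elements of $y$ that are at least $n$. Addition in $2^\omega$ is coordinatewise modulo $2$. The notation $y\subseteq^\ast x$ means that $y\setminus x$ is finite, and $\FIN$ is the family of finite subsets of $\omega$. For $s\in{}^n2$ and $x\subseteq\omega$, set
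$$
[s]=\{y\in 2^\omega:y\re n=s\}\quad\text{and}\quad [s]_x=\{y\in[s]:y\setminus n\subseteq x\}.
$$

Ideals are proper and contain all finite sets. In particular, a dense subset of an ideal is dense in $2^\omega$. Families on other countably infinite sets are transferred to $\omega$ by a bijection. An ideal $\II$ is a \emph{$\mathrm{P}$-ideal} if for all $a_0,a_1,\ldots\in\II$ there is $p\in\II$ such that $a_n\subseteq^\ast p$ for every $n$.

Complementation is a homeomorphism $c$ of $2^\omega$, and it maps each filter onto its dual ideal. A non-principal ultrafilter $\UU$ is a \emph{$\mathrm{P}$-point} if $c[\UU]$ is a $\mathrm{P}$-ideal. For any non-principal ultrafilter $\UU$, the dense sets $\UU$ and $c[\UU]$ partition $2^\omega$. By the Baire category theorem, they are therefore neither meager nor $G_\delta$.

\section{Basic ideals}

A sequence $(a_n)_{n\in\omega}$ converges to $\varnothing$ in $2^\omega$ exactly when each integer belongs to only finitely many $a_n$. The following is the only property of ideals that our construction will use.

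\begin{definition}
An ideal $\II$ is \emph{basic} if every sequence in $\II$ that converges to $\varnothing$ has a subsequence whose union belongs to $\II$.
\end{definition}

The notion and its name come from the basic orders of Solecki and Todorcevic \cite{st}. Lemmas \ref{basic} and \ref{power} are known facts from that circle of ideas (see also \cite{dt} for ultrafilters), and we include their proofs.

\begin{lemma}\label{basic}
Every non-meager $\mathrm{P}$-ideal $\II$ is basic.
\end{lemma}
\begin{proof}
Let $a_n\in\II$ converge to $\varnothing$. Choose $p\in\II$ such that each $b_n=a_n\setminus p$ is finite. For every $m$, the set
$$
W_m=\{y\in 2^\omega:b_n\subseteq y\text{ for some }n\geq m\}
$$
is open because the $b_n$ are finite, and dense because they converge to $\varnothing$. Since $\II$ is non-meager, there is $y\in\II\cap\bigcap_m W_m$. Then $p\cup y\in\II$ contains $a_n$ for infinitely many $n$.
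\end{proof}

\section{Countable dense homogeneity}

Imagine that the digits of $y\in 2^\omega$ are revealed one at a time, and that we must guess each digit before seeing it. Whatever strategy we use, the map that sends $y$ to the set of our mistakes is a homeomorphism of $2^\omega$. We will use a strategy that makes finitely many mistakes exactly on the points of a given countable dense set, and that always guesses $0$ outside a fixed element of the ideal.

\begin{theorem}\label{cdh}
Let $\II$ be a basic ideal, and let $D$ be a countable dense subset of $\II$. Then there is a homeomorphism $f$ of $2^\omega$ such that $f[\II]=\II$ and $f[D]=\FIN$. In particular, $\II$ is countable dense homogeneous.
\end{theorem}
\begin{proof}
By Lemma \ref{key} below, there is $x\in\II$ such that $D$ meets every $[s]_x$ and $d\subseteq^\ast x$ for every $d\in D$. Order $D$ in type $\omega$. For $s\in\ct$, let $d_s$ be the first element of $D\cap[s]_x$. Define $f:2^\omega\longrightarrow 2^\omega$ by
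$$
f(y)(n)=y(n)+d_{y\re n}(n).
$$

The map $f$ is continuous, since $f(y)(n)$ depends only on $y\re(n+1)$. It is bijective, since $f(y)=z$ has exactly one solution, given by the recursion $y(n)=z(n)+d_{y\re n}(n)$. By compactness, $f$ is a homeomorphism.

If $n\notin x$ then $d_{y\re n}(n)=0$, because $d_{y\re n}\setminus n\subseteq x$. So $y$ and $f(y)$ agree outside $x$, which gives $f[\II]=\II$.

Suppose that $y\in D$. For all large $n$, we have $y\setminus n\subseteq x$, and none of the finitely many predecessors of $y$ in $D$ extends $y\re n$. For such $n$ we get $d_{y\re n}=y$, hence $f(y)(n)=0$. So $f(y)\in\FIN$.

Conversely, suppose that $f(y)\in\FIN$. Whenever $f(y)(n)=0$, the point $d_{y\re n}$ belongs to $[y\re(n+1)]_x$, so $d_{y\re(n+1)}$ comes no later than $d_{y\re n}$ in the order of $D$. Hence the sequence $(d_{y\re n})_{n\in\omega}$ is eventually non-increasing, and therefore eventually constant. Its final value extends every $y\re n$, so it is $y$. Thus $y\in D$.

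Finally, if $g$ is obtained in the same way from another countable dense set $E\subseteq\II$, then $g^{-1}\circ f$ restricts to a homeomorphism of $\II$ that maps $D$ onto $E$.
\end{proof}

\begin{lemma}\label{key}
Let $\II$ be a basic ideal, and let $D$ be a countable dense subset of $\II$. Then there is $x\in\II$ such that $D\cap[s]_x\neq\varnothing$ for every $s\in\ct$ and $d\subseteq^\ast x$ for every $d\in D$.
\end{lemma}
\begin{proof}
Write $D$ as an increasing union of finite sets $D_n$ such that $D_n$ meets $[t]$ for every $t\in{}^n2$. The sets $a_n=(\bigcup D_n)\setminus n$ belong to $\II$ and converge to $\varnothing$. So there is an infinite $N\subseteq\omega$ such that $x=\bigcup_{n\in N}a_n\in\II$.

Each $d\in D$ lies in $D_n$ for some $n\in N$, and then $d\setminus n\subseteq x$. Given $s\in{}^m2$, pick $n\in N$ with $n\geq m$, and pick $d\in D_n$ such that $d\re n$ is $s$ followed by zeros. Then $d\setminus m=d\setminus n\subseteq x$, so $d\in[s]_x$.
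\end{proof}

Some credits are in order. Preserving $\II$ by changing only the coordinates in some $x\in\II$ is an idea from \cite{mm} (see Lemmas 20 and 22 there). Lemma \ref{key} plays the role of Lemma 2.3 in \cite{hh}. Guessing according to the first hypothesis that fits the data is Gold's identification by enumeration \cite{gold}. The map $f$ is an isometry for the usual metric on $2^\omega$. When there is no ideal to preserve, isometries between countable dense sets are obtained by back-and-forth in Section 2 of \cite{switzer}.

\section{Infinite powers}

Identify $(y_i)_{i\in\omega}\in(2^\omega)^\omega$ with $\{(i,j):j\in y_i\}\in 2^{\omega\times\omega}$. This identification is a homeomorphism, and it turns the power $\II^\omega$ of an ideal $\II$ into an ideal on $\omega\times\omega$. The next lemma takes the place of Shelah's lemma (see Lemma 2.5 in \cite{hh}).

\begin{lemma}\label{power}
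If $\II$ is a basic ideal, then so is $\II^\omega$.
\end{lemma}
\begin{proof}
Let $a_n=(a_{n,i})_{i\in\omega}\in\II^\omega$ converge to $\varnothing$. For each $i$, the sequence $(a_{n,i})_{n\in\omega}$ converges to $\varnothing$. So we can choose infinite sets $N_0\supseteq N_1\supseteq\cdots$ such that $\bigcup_{n\in N_i}a_{n,i}\in\II$ for every $i$. Take an infinite $N$ such that $N\subseteq^\ast N_i$ for every $i$. Since $\II$ is closed under finite unions, $\bigcup_{n\in N}a_{n,i}\in\II$ for every $i$. This means that $\bigcup_{n\in N}a_n\in\II^\omega$.
\end{proof}

\begin{corollary}[Hern\'andez-Guti\'errez, Hru\v{s}\'ak]\label{pfilter}
If $\FF$ is the dual filter of a non-meager $\mathrm{P}$-ideal, then $\FF$ and $\FF^\omega$ are countable dense homogeneous. In particular, this holds when $\FF$ is a $\mathrm{P}$-point.
\end{corollary}
\begin{proof}
These spaces are homeomorphic to $c[\FF]$ and $c[\FF]^\omega$, which are basic ideals by Lemmas \ref{basic} and \ref{power}. Apply Theorem \ref{cdh}.
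\end{proof}

\section{$\mathrm{P}$-points}

By Corollary \ref{pfilter}, the following classical fact finishes the proof of Theorem \ref{main}. Ketonen \cite{ketonen} obtained it from the weaker assumption $\mathfrak{d}=\cccc$.

\begin{lemma}\label{ppoint}
Under $\mathrm{MA(countable)}$, there is a $\mathrm{P}$-point.
\end{lemma}
\begin{proof}
List all sequences of subsets of $\omega$ in type $\cccc$. We will build increasing filters $\FF_\eta$ for $\eta<\cccc$, starting from the cofinite filter, taking unions at limits, and adjoining one set at each successor step. In particular, $\FF_\eta$ will have a base $\BB$ of size less than $\cccc$.

Let $(u_n)_{n\in\omega}$ be the $\eta$-th sequence. If some $u_n\notin\FF_\eta$, adjoin $\omega\setminus u_n$. Otherwise, set $v_n=u_0\cap\cdots\cap u_n\in\FF_\eta$. For each $b\in\BB$, the set
$$
\{s\in{}^{<\omega}\omega:b\cap v_n\cap s(n)\neq\varnothing\text{ for some }n<|s|\}
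$$
is dense in the countable poset ${}^{<\omega}\omega$. So there is $g\in\omega^\omega$ with an initial segment in each of these sets. Then $z=\bigcup_n(v_n\cap g(n))$ meets every member of $\FF_\eta$, and $z\subseteq^\ast u_n$ for every $n$. Adjoin $z$.

Extend $\bigcup_{\eta<\cccc}\FF_\eta$ to an ultrafilter $\UU$. A sequence of members of $\UU$ must have fallen under the second case, so $\UU$ is a $\mathrm{P}$-point.
\end{proof}

Since $\UU$ is not a $G_\delta$, this also recovers the answer to Question 3.2 in \cite{hza} given by Corollary 26 in \cite{mm}.

\section{Completely Baire ultrafilters and the perfect set property}

A space is \emph{completely Baire} if all its closed subspaces are Baire, and \emph{crowded} if it is non-empty and has no isolated points. We will use the theorem of Hurewicz that a separable metrizable space is completely Baire if and only if it has no countable crowded closed subspace (see Corollary 1.9.13 in \cite{vanmill}). A set has the \emph{perfect set property} if it is countable or contains a copy of $2^\omega$.

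We claim no novelty for the statements of this section. That $\mathrm{P}$-points are completely Baire is due to Marciszewski \cite{marciszewski}. Lemma \ref{miller} and the reduction to $\FIN$ in its proof are due to Kunen, Medini and Zdomskyy, who built on \cite{miller} (see Lemma 7 and Theorem 10 in \cite{kmz}). We use a category argument in place of their recursion.

The next theorem shows that the ultrafilter of Theorem \ref{main} also witnesses Theorems 11 and 29 in \cite{mm}.

\begin{theorem}\label{others}
Let $\UU$ be a countable dense homogeneous non-principal ultrafilter. Then $\UU$ is completely Baire, and $A\cap\UU$ has the perfect set property for every analytic $A\subseteq 2^\omega$.
\end{theorem}
\begin{proof}
It is enough to prove both claims for $\II=c[\UU]$. A compact crowded subset of $2^\omega$ is a copy of $2^\omega$. So, by Lemma \ref{miller} below, no countable crowded subspace of $\II$ is closed in $\II$. This gives the first claim.

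Now let $A$ be analytic with $A\cap\II$ uncountable, and let $g:\omega^\omega\longrightarrow A$ be a continuous surjection. Choose one preimage for each point of $A\cap\II$. The resulting uncountable set has a crowded subset $Z$. Starting from a singleton, build finite sets $R_0\subseteq R_1\subseteq\cdots\subseteq Z$, where $R_{n+1}$ is obtained by adding, for each $r\in R_n$, a point $r'\neq r$ with $r'\re n=r\re n$. Then $R=\bigcup_nR_n$ is crowded. It has compact closure in $\omega^\omega$, because its points have only finitely many initial segments of each length.

Since $g$ is continuous and injective on $R$, the set $Q=g[R]\subseteq\II$ is countable and crowded, and its closure in $2^\omega$ lies in $A$. By Lemma \ref{miller}, this closure contains a copy of $2^\omega$ that lies in $\II$.
\end{proof}

\begin{lemma}[Kunen, Medini, Zdomskyy]\label{miller}
Let $\II$ be a non-meager countable dense homogeneous ideal. Then every countable crowded $Q\subseteq\II$ has a crowded subset whose closure in $\II$ is compact.
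\end{lemma}
\begin{proof}
Some homeomorphism of $\II$ maps $Q\cup\FIN$ onto $\FIN$, so we may assume that $Q\subseteq\FIN$. For $q\in Q$ and $n\in\omega$, consider the open set
$$
W_{q,n}=\{y\in 2^\omega:q\not\subseteq y,\text{ or }r\subseteq y\text{ for some }r\in(Q\cap[q\re n])\setminus\{q\}\}.
$$
It is dense: if $q\subseteq y$, $m\geq n$ and $r\in(Q\cap[q\re m])\setminus\{q\}$, then $y\cup r\in W_{q,n}\cap[y\re m]$.

Being invariant under finite changes, $\II$ is non-meager in every non-empty open set. So some $x\in\II\cap\bigcap_{q,n}W_{q,n}$ contains a member of $Q$ as a subset. Then $Q\cap\PP(x)$ is crowded, and it lies in the compact set $\PP(x)\subseteq\II$.
\end{proof}

A single ultrafilter fails all three properties. We obtain it from Kunen's closed embedding trick (see Lemma 7 and Theorem 8 in \cite{mm}), which we recall in the proof. That non-principal ultrafilters can fail to be countable dense homogeneous in ZFC was first shown in \cite{kmz}.

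\begin{corollary}
There is a non-principal ultrafilter $\VV$ that is neither completely Baire nor countable dense homogeneous, and has a closed subset of size $\cccc$ without the perfect set property.
\end{corollary}
\begin{proof}
Let $S=\{(n,F):n\in\omega,\ F\subseteq{}^n2\}$, and embed $2^\omega$ in $2^S$ by setting $e(y)=\{(n,F):y\re n\in F\}$. Let $C\subseteq 2^\omega$ be the union of a countable dense subset of $[\langle 0\rangle]$ and a Bernstein subset of $[\langle 1\rangle]$. Given finite $\sigma\subseteq C$ and $\tau\subseteq 2^\omega\setminus C$, for all large $n$ the pair $(n,\{y\re n:y\in\sigma\})$ belongs to $e(y)$ for every $y\in\sigma$ and for no $y\in\tau$. So some non-principal ultrafilter $\VV$ on $S$ satisfies $\VV\cap e[2^\omega]=e[C]$.

The two pieces of $e[C]$ are closed in $\VV$. The first shows that $\VV$ is not completely Baire, and the second has size $\cccc$ and contains no copy of $2^\omega$. By Theorem \ref{others}, $\VV$ is not countable dense homogeneous.
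\end{proof}

\end{document}
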